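# Closed walks and the Euler characteristic of the space of genus-one stable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kannan and Song's formula for the $S_n$-equivariant Euler characteristic of $\overline{\mathcal M}_{1,n}(\mathbb P^r,d)$, and of its Hodge-theoretic refinement. A torus-fixed map from a cycle of rational curves is a closed walk on the $r+1$ coordinate points, up to dihedral symmetry. Burnside's lemma and a matrix with two eigenvalues then give the generating function in closed form, in all degrees at once.

## 1. The result

We work with coarse moduli spaces over $\mathbb C$ and fix $r\ge1$. Let $\overline{\mathcal M}^{\rm nrt}_{1,n}(\mathbb P^r,d)$ be the locus of stable maps with no rational tails: the source is smooth or is a cycle of rational curves. Let $T$ be the diagonal torus acting on $\mathbb P^r$. For given $n$ and $d$, a generic $\mathbb C^*\subset T$ has the same fixed locus in the moduli space as $T$.

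The Serre characteristic of a variety $Y$ is $\mathsf e(Y)=\sum_i(-1)^i[H^i_c(Y;\mathbb Q)]$, a virtual mixed Hodge structure. If $S_n$ acts on $Y$, the Frobenius characteristic refines it to a symmetric function $\mathsf e^{S_n}(Y)$ with such coefficients. Taking ranks gives $\chi^{S_n}(Y)$. Put

$$
\mathsf a_g=\sum_{n>2-2g}\chi^{S_n}(\mathcal M_{g,n}),\qquad
\mathscr A_g=\sum_{n>2-2g}\mathsf e^{S_n}(\mathcal M_{g,n}),\qquad
\mathsf b_{g,r}=\sum_{n,d}\chi^{S_n}\big(\overline{\mathcal M}_{g,n}(\mathbb P^r,d)\big)q^d,
$$

$$
\mathsf b^{\rm nrt}_{1,r}=\sum_{n,d}\chi^{S_n}\big(\overline{\mathcal M}^{\rm nrt}_{1,n}(\mathbb P^r,d)\big)q^d,\qquad
\mathscr B_r=\sum_{n,d}\mathsf e^{S_n}\big(\overline{\mathcal M}^{\rm nrt}_{1,n}(\mathbb P^r,d)^T\big)q^d .
$$

Write $F'=\partial F/\partial p_1$ and $\dot F=\partial F/\partial p_2$, where the $p_i$ are the power sums. The Adams operation $\psi_j$ sends $p_i\mapsto p_{ij}$, $q\mapsto q^j$ and $\mathbb L\mapsto\mathbb L^j$, where $\mathbb L=\mathsf e(\mathbb A^1)$. The plethysm $F\circ G$ substitutes $\psi_jG$ for $p_j$ in $F$. With $u=q/(1-q)$ and Euler's function $\varphi$, define

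$$
\Phi(F)=-\sum_{j\ge1}\frac{\varphi(j)}{2j}\,\psi_j\Big(\log(1-F''-ru)+r\log(1-F''+u)\Big)
+\frac{r+1}{4}\left(\frac{(1+2\dot F)^2}{1-\psi_2(F''+ru)}-1\right).
$$

**Theorem.**

**(a)** $\mathscr B_r=(r+1)\mathscr A_1+\Phi(\mathscr A_0)$ *and* $\mathsf b^{\rm nrt}_{1,r}=(r+1)\mathsf a_1+\Phi(\mathsf a_0)$.

**(b)** $\mathsf b_{1,r}=\mathsf b^{\rm nrt}_{1,r}\circ\left(p_1+\dfrac{\mathsf b_{0,r}'}{r+1}\right)$.

**(c)** *For $F=\mathsf a_0$ or $F=\mathscr A_0$, the expansion of $\Phi(F)$ in $q$ is*

$$
\begin{aligned}
\Phi(F)={}&(r+1)\left(\frac{\dot F(\dot F+1)+\frac14\psi_2F''}{1-\psi_2F''}-\frac12\sum_{j\ge1}\frac{\varphi(j)}j\log(1-\psi_jF'')\right)\\
&+\sum_{d\ge2}q^d\sum_{k=2}^d\left(\eta_{k,d}(r)\frac{(1+2\dot F)^2}{(1-\psi_2F'')^{k/2+1}}+\sum_{j\mid k}\frac{\theta_{j,k,d}(r)}{(1-\psi_jF'')^{k/j}}\right),
\end{aligned}
$$

*where, with $\mu$ the Möbius function,*

$$
\eta_{k,d}(r)=\frac14\sum_{j\mid k}\ \sum_{\ell:\ 2\ell\mid j,\ k\mid d\ell}\mu\Big(\frac j{2\ell}\Big)\binom{d\ell/k-1}{\ell-1}(r^{\ell+1}+r^\ell),
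$$

$$
\theta_{j,k,d}(r)=\frac{\varphi(j)}{2k}\sum_{i\mid (k/j)}\ \sum_{\ell:\ \ell\mid i,\ k\mid d\ell}\mu\Big(\frac i\ell\Big)\binom{d\ell/k-1}{\ell-1}\big(r^\ell+(-1)^\ell r\big).
$$

Substituting (c) into (a) and adjoining (b) gives exactly Theorems A and B of Kannan and Song [KS1].

### Previous work

Getzler [G] found the formula in degree zero. Petersen [Pe] reproved it by summing over the rotations and reflections of necklaces, using wreath product symmetric functions. Getzler and Pandharipande [GeP] determined $\mathsf b_{0,r}$.

The only proof I know in all degrees is that of [KS1]. The sequel [KS2] gives a graph sum in every genus, and refers to [KS1] for its evaluation in genus one. After removing rational tails and localising, the proof in [KS1] groups contracted components into chains and sorts the resulting coloured cycles by their exact stabilisers. It needs:

- type-$B$ symmetric functions and their plethysm;
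- the conjugacy classes and normalisers of subgroups of dihedral groups, and the Möbius function of the subgroup lattice;
- Bergström and Minabe's calculation for Losev–Manin spaces, and a comparison of heavy and light markings, to handle the chains;
- Getzler's formula, as a separate input for $d=0$.

### What is new

The proof below uses none of these four ingredients. Its main point is to treat every component of a cycle, contracted or not, as one step of a walk. A single transfer matrix then accounts for the chains, the colourings and the degrees. The result is the closed form (a), which has Getzler's formula as its value at $q=0$. We also find that each of the double sums $\eta$ and $\theta$ reduces to a single term.

The plan of removing tails and localising is that of [KS1], and §4 is a direct version of their argument for (b). The dihedral average follows Petersen. Labelling and transfer matrices are classical methods [Po], [S, §4.7]. The geometric inputs are standard properties of compactly supported cohomology [PS] and the description of torus-fixed maps recalled in §3.

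## 2. Pólya counting for varieties

A *graded variety* is a disjoint union $Z=\coprod_m Z_m$ of quasi-projective varieties, indexed by the monomials $m$ in $q,x_1,\dots,x_N$. Grades multiply in products. For a grade-preserving automorphism $g$, use the weight filtration to define

$$
\operatorname{tr}(g\mid Z)=\sum_{m,i,w}(-1)^i\operatorname{Tr}\big(g\mid \operatorname{gr}^W_wH^i_c(Z_m;\mathbb Q)\big)\,t^w m,
\qquad [Z]=\operatorname{tr}(1\mid Z).
$$

At $t=1$, the series $[Z]$ records Euler characteristics. Let $\psi_j$ raise $t$, $q$ and all $x_i$ to the $j$th power. We use three rules.

**(R1)** Traces multiply in products. If $g$ permutes the summands of a disjoint union, only the summands it preserves contribute. The series $[Z]$ is additive over locally closed partitions.

**(R2)** If a finite group $G$ acts on $Z$ and commutes with $g$, then $\operatorname{tr}(g\mid Z/G)=|G|^{-1}\sum_{h\in G}\operatorname{tr}(gh\mid Z)$.

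**(R3)** A $j$-cycle permuting the factors of $Z^j$ has trace $\psi_j[Z]$.

Rule (R1) follows from the Künneth formula and the long exact sequence of a closed subvariety. Rule (R2), which is Burnside's lemma, follows from $H_c^*(Z/G)=H_c^*(Z)^G$. For (R3), choose a homogeneous basis of $\operatorname{gr}^WH_c^*(Z)$. Only the basis tensors $v^{\otimes j}$ contribute. If $v$ has cohomological degree $i$, the sign of this contribution is $(-1)^{ij}(-1)^{i(j-1)}=(-1)^i$, as required.

Let $Y=(Y_n)_{n\ge 0}$ be a sequence of $S_n$-varieties graded by powers of $q$. Let $Z$ be a graded variety with no points of grade $1$. Put

$$
\operatorname{ch}Y=\sum_n\frac1{n!}\sum_{\sigma\in S_n}\operatorname{tr}(\sigma\mid Y_n)\,p_\sigma,
\qquad Y\circ Z=\coprod_n (Y_n\times Z^n)/S_n,
$$

where $p_\sigma$ has one factor $p_j$ for each $j$-cycle of $\sigma$. The three rules give Pólya's formula

$$
[Y\circ Z]=\operatorname{ch}Y\circ[Z].\tag{1}
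$$

Let $X$ be a set of $N$ *labels*, of grades $x_1,\dots,x_N$. When $Y$ parametrises marked objects, $Y\circ X$ parametrises the same objects with unordered marked points, each carrying a label. By (1), $[Y\circ X]$ is the symmetric function $\operatorname{ch}Y$ in the variables $x_1,\dots,x_N$. Since $N$ is arbitrary, we identify the two.

The same interpretation holds for Serre characteristics. The part of $Y\circ X$ with labels $x^\nu=x_1^{\nu_1}\cdots x_N^{\nu_N}$ is $Y_n/S_\nu$, where $n=\sum\nu_i$ and $S_\nu=\prod S_{\nu_i}$. By Young's rule [M, I.7],

$$
\text{the coefficient of }x^\nu\text{ in }\mathsf e^{S_n}(Y_n)\text{ is }\mathsf e(Y_n/S_\nu).\tag{2}
$$

Finally, if $\tau\in S_{n+j}$ is a cycle on the last $j$ letters, then

$$
j\,\frac{\partial\operatorname{ch}Y}{\partial p_j}=\sum_n\frac1{n!}\sum_{\sigma\in S_n}\operatorname{tr}(\sigma\tau\mid Y_{n+j})\,p_\sigma .\tag{3}
$$

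Indeed, $\partial/\partial p_j$ selects and deletes one $j$-cycle of a permutation, and there are $(n+j)!/(j\,n!)$ possible $j$-cycles on $n+j$ letters.

## 3. Closed walks: proof of (a)

A stable map is $T$-fixed if and only if the following two conditions hold [Ko], [GrP, §4].

- All nodes, marked points and contracted components map to coordinate points.
- Each remaining component is a $\mathbb P^1$ mapped by $z\mapsto z^e$ onto a coordinate line, with $0$ and $\infty$ going to its two coordinate points.

In particular, a fixed genus-one map with smooth source is constant. These maps contribute $(r+1)\mathscr A_1$ to $\mathscr B_r$. It remains to study the graded variety $\mathcal N$ of fixed maps from cycles of rational curves, with unordered marked points labelled by $X$.

**Beads.** Cut such a cycle at all its nodes, and call the pieces *beads*. Each bead is a $\mathbb P^1$ with two ends. For $a,b\in\{0,\dots,r\}$, let $W_{ab}$ be the graded variety of oriented beads running from the $a$th coordinate point to the $b$th. Exchanging the ends gives isomorphisms $\iota:W_{ab}\to W_{ba}$.

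A bead that is not contracted has its ends at $0$ and $\infty$. It therefore has $a\neq b$ and no marked points, and it is determined by $a$, $b$ and its degree $e\ge1$. Thus $[W_{ab}]=u$ for $a\ne b$.

The contracted beads form

$$
W_{aa}=V:=\coprod_{n\ge1}(\mathcal M_{0,n+2}\times X^n)/S_n .
$$

Let $F=\operatorname{ch}\big((\mathcal M_{0,n})_{n\ge3}\big)$. By the rules of §2 and (3),

$$
[V]=F'',\qquad \operatorname{tr}(\iota\mid V)=2\dot F .
$$

So the matrix $M=([W_{ab}])$ has $F''$ on the diagonal and $u$ elsewhere. It acts by $\lambda=F''+ru$ on $(1,\dots,1)$, and by $F''-u$ on vectors with sum zero. Hence

$$
\operatorname{Tr}M^\ell=\lambda^\ell+r(F''-u)^\ell,
\qquad \sum_{a,b}(M^\ell)_{ab}=(r+1)\lambda^\ell .\tag{4}
$$

**Walks.** The closed walks of length $k\ge1$ form the graded variety

$$
C_k=\coprod_{a_1,\dots,a_k}W_{a_1a_2}\times W_{a_2a_3}\times\dots\times W_{a_ka_1}.
$$

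We call $a_1,\dots,a_k$ the *colours* of the nodes. The cyclic shift and the reversal $(w_1,\dots,w_k)\mapsto(\iota w_k,\dots,\iota w_1)$ define an action of the dihedral group $D_k$ of order $2k$. This includes the cases $k=1,2$.

An isomorphism between two cycles consists of a symmetry of the $k$-gon and isomorphisms between corresponding beads. Gluing therefore gives a bijective morphism $\coprod_k C_k/D_k\to\mathcal N$. Over $\mathbb C$, a bijective morphism becomes an isomorphism after cutting into locally closed pieces, so it preserves Serre characteristics. By (R2),

$$
[\mathcal N]=\sum_{k\ge1}\frac1{2k}\sum_{g\in D_k}\operatorname{tr}(g\mid C_k).\tag{5}
$$

By (R1), only $g$-invariant colourings contribute to the trace of $g$.

**Rotations.** For each factorisation $k=j\ell$ there are $\varphi(j)$ rotations of order $j$. Such a rotation preserves exactly the $\ell$-periodic colourings. The corresponding summand of $C_k$ is $U^j$, where $U=W_{a_1a_2}\times\dots\times W_{a_\ell a_1}$. The rotation permutes the copies of $U$ by a $j$-cycle. Applying (R3) and summing over $a_1,\dots,a_\ell$, we find that its trace is $\psi_j\operatorname{Tr}M^\ell$. By (4), the rotations contribute to (5) the sum

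$$
\sum_{j,\ell\ge1}\frac{\varphi(j)}{2j\ell}\,\psi_j\operatorname{Tr}M^\ell
=-\sum_{j\ge1}\frac{\varphi(j)}{2j}\,\psi_j\Big(\log(1-\lambda)+r\log(1-F''+u)\Big).
$$

**Reflections.** The axis of a reflection passes through $c\in\{0,1,2\}$ beads. The other beads form two mirror-image strings of length $\ell\ge 0$, where $k=2\ell+c$. An invariant colouring is an arbitrary choice of colours $a_0,\dots,a_\ell$ along one string. A bead on the axis then has ends of equal colour, so it lies in $V$.

Identify the two strings using $\iota$. The summand becomes $V^c\times U^2$, where $U=W_{a_0a_1}\times\dots\times W_{a_{\ell-1}a_\ell}$ is a point if $\ell=0$. The reflection acts by $\iota$ on each $V$ and swaps the two copies of $U$. By (R3) and (4), its trace on $C_k$ is

$$
(r+1)\,(2\dot F)^c\,(\psi_2\lambda)^\ell .
$$

For odd $k$, all $k$ reflections have $c=1$. For even $k$, half have $c=0$ and half have $c=2$. Thus each pair $(c,\ell)\neq(0,0)$ occurs in (5) with coefficient $\frac14\binom2c$, and the reflections contribute

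$$
\frac{r+1}4\left(\frac{(1+2\dot F)^2}{1-\psi_2\lambda}-1\right).
$$

Adding the two contributions gives

$$
[\mathcal N]=\Phi(F).\tag{6}
$$

**Hodge structures.** The space $\mathcal M_{0,n}$ is the complement of an affine hyperplane arrangement. Removing one hyperplane at a time and using the long exact sequence shows that each $H^i_c(\mathcal M_{0,n})$ is an iterated extension of Tate structures $\mathbb Q(-s)$, $s\ge0$. This property passes to products and finite quotients.

So $\mathscr A_0$ and the graded Serre characteristic of $\mathcal N$ have coefficients in $\mathbb Q[\mathbb L]$. Their images under $\mathbb L\mapsto t^2$ are $F$ and $[\mathcal N]$. This substitution is injective and commutes with each $\psi_j$. Hence (2) and (6) give $\mathscr B_r=(r+1)\mathscr A_1+\Phi(\mathscr A_0)$.

**Euler characteristics.** Recall that $\chi(Z)=\chi(Z^T)$ for every $T$-variety $Z$. By iteration it suffices to see this for $T=\mathbb C^*$. Stabilisers on $Z\setminus Z^T$ then have bounded order, so the $p$th roots of unity act freely there for every large prime $p$. Thus $\chi(Z\setminus Z^T)$ is divisible by every large prime, and vanishes.

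Apply this to $\overline{\mathcal M}^{\rm nrt}_{1,n}(\mathbb P^r,d)/S_\nu$. Taking $T$-fixed points commutes with this finite quotient, because $T$ is connected. By (2), $\mathsf b^{\rm nrt}_{1,r}$ is obtained from $\mathscr B_r$ by taking ranks. This proves (a). ∎

## 4. Attaching tails: proof of (b)

Set $t=1$. Let $E$ be the graded variety of genus-zero stable maps with marked points labelled by $X$ and one further marked point, the *root*. By (1) and (3), $[E]=\mathsf b'_{0,r}$. Let $E_o\subset E$ be the locus where the root maps to $o=(1:0:\dots:0)$.

For each $y\in\mathbb P^r$ choose $g_y\in GL_{r+1}$ with $g_y(o)=y$, as follows. Scale the first nonzero coordinate $y_i$ to $1$, and take as columns the vector $y$ followed by the standard basis vectors other than the $i$th. This choice is algebraic on each standard affine cell. The bijection $\mathbb P^r\times E_o\to E$ given by $(y,z)\mapsto g_yz$ is therefore a piecewise isomorphism. It follows that $[E_o]=\mathsf b'_{0,r}/(r+1)$.

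Put $Y_n=\coprod_d\overline{\mathcal M}^{\rm nrt}_{1,n}(\mathbb P^r,d)$ and $\overline Y_n=\coprod_d\overline{\mathcal M}_{1,n}(\mathbb P^r,d)$. Define a grade-preserving map

$$
Y\circ(X\sqcup E_o)\longrightarrow \overline Y\circ X\tag{7}
$$

as follows. Start with $(C,s_1,\dots,s_n,f)\in Y_n$ and $z_1,\dots,z_n\in X\sqcup E_o$. If $z_i\in X$, keep $s_i$ as a marked point with label $z_i$. Otherwise glue the map $g_{f(s_i)}z_i$ to $C$, identifying its root with $s_i$. The result does not depend on the order of the pairs $(s_i,z_i)$, so (7) is well defined.

The map (7) is bijective. A nodal curve of genus one has a unique minimal connected subcurve of arithmetic genus one, its *core*. The rest consists of disjoint trees of rational curves, each meeting the core in one point. Cutting at these points and marking them on both sides preserves the special points of every component, and hence preserves stability. Translating each tree by $g_y^{-1}$, where $y$ is the image of its root, gives the inverse of (7).

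Before taking the quotient by $S_n$, the gluing is a morphism on each locus where the cells containing the $f(s_i)$ are prescribed. So the bijection (7) has constructible graph in each grade, and is a piecewise isomorphism. Formula (1) now gives

$$
\mathsf b_{1,r}=\mathsf b^{\rm nrt}_{1,r}\circ\big([X]+[E_o]\big)
=\mathsf b^{\rm nrt}_{1,r}\circ\left(p_1+\frac{\mathsf b'_{0,r}}{r+1}\right).\qquad∎
$$

## 5. Reading off coefficients: proof of (c)

Put $v=u/(1-F'')$. Then

$$
\log(1-F''-ru)+r\log(1-F''+u)=(r+1)\log(1-F'')-\sum_{\ell\ge2}\frac{r^\ell+(-1)^\ell r}{\ell}\,v^\ell,
$$

$$
\frac1{1-F''-ru}=\frac1{1-F''}\sum_{\ell\ge0}r^\ell v^\ell .
$$

Substitute these into $\Phi(F)$. The terms free of $v$ give the first line of (c). In the other terms use

$$
\psi_j(u^\ell)=\sum_{m\ge\ell}\binom{m-1}{\ell-1}q^{jm}
$$

and set $k=j\ell$ and $d=jm$, with $j=2$ for the reflection term. This gives the second line of (c), with coefficients

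$$
\begin{aligned}
\theta_{j,k,d}(r)&=\frac{\varphi(j)}{2k}\binom{d/j-1}{k/j-1}\big(r^{k/j}+(-1)^{k/j}r\big)&&\text{if }j\mid d,\\
\eta_{k,d}(r)&=\frac14\binom{d/2-1}{k/2-1}(r+1)\,r^{k/2}&&\text{if }k\text{ and }d\text{ are even},
\end{aligned}
$$

and zero otherwise.

These equal the double sums in (c), because $\sum_{i\mid L}\sum_{\ell\mid i}\mu(i/\ell)h(\ell)=h(L)$ for every function $h$. Here we absorb the condition $k\mid d\ell$ into $h$. For $\theta$, take $L=k/j$. For $\eta$, the sum is empty when $k$ is odd; when $k$ is even, write $j=2i$ and take $L=k/2$. This completes the proof of the theorem. ∎

**A check.** The part of $\mathsf b'_{0,r}/(r+1)$ with no markings is $rq+\frac32r(r+1)q^2+\cdots$. Also,

$$
\mathsf a_1=p_1+\tfrac12(p_1^2+p_2)+\cdots,\qquad
\mathsf a_0''=p_1-\tfrac12(p_1^2-p_2)+\cdots,\qquad
2\dot{\mathsf a}_0=p_1+\tfrac12(p_1^2-p_2)+\cdots .
$$

Smooth cores, rotations and reflections therefore contribute, in that order,

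$$
\chi\big(\overline{\mathcal M}_{1,0}(\mathbb P^r,2)\big)
=r(r+1)\left(2(r+1)+\frac{3(r+2)}4+\frac{5r+4}4\right)
=24\binom{r+1}3+17\binom{r+1}2 .
$$

This agrees with the entry for $n=0$ in [KS1, Table 2].
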